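# A sharp, parametrization-free criterion for the two pole structure of the Λ(1405) resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\pi\Sigma$ line shapes peaked at 1420 and 1395 MeV are analysed without a model of the scattering amplitude. An exact sum rule splits the $\pi\Sigma$ phase shift into a positive term from each second-sheet pole and one boundary term. The latter is fixed by a geometric mean $g$ of $|S|$ over the cuts and a distant arc. We assume, as in the original argument for two poles, that the 1395 MeV spectrum follows the elastic $\pi\Sigma$ amplitude, and also that $|S|$ is not large on average on this boundary. A second pole then exists whenever $g>g_c$, with $g_c$ between 0.24 and 0.31 for seven published positions of the narrow pole. The constant $g_c$ is optimal. A condition of this kind is also indispensable: we construct a unitary, analytic amplitude with exactly one pole that reproduces the two line shapes, the $\bar KN$ scattering length, the Adler zero and the Weinberg–Tomozawa slope. For the central lattice QCD phase shift, which involves no production mechanism, one pole would require $g\simeq0.02$.

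---

The Λ(1405) was predicted from low energy $\bar KN$ scattering [1] and was later generated by unitarizing the chiral meson baryon interaction [2]. In that framework it corresponds to two poles [3,4]. Magas, Oset and Ramos [5] argued that experiment already shows this. The reaction $K^-p\to\pi^0\pi^0\Sigma^0$ [6], driven by the $\bar KN\to\pi\Sigma$ amplitude, gives a peak at 1420 MeV with a width of 38 MeV. The reaction $\pi^-p\to K^0\pi\Sigma$ [7], driven mostly by $\pi\Sigma\to\pi\Sigma$ [8], gives a peak at 1395 MeV about 60 MeV wide. A two pole chiral amplitude accounts for both.

Two poles have since been found at next-to-next-to-leading order [9], in lattice QCD at $m_\pi\approx200$ MeV with six families of $K$ matrices [10], and in combined fits to lattice and experiment [11]. The lower pole remains poorly determined, ranging from $1342-28i$ MeV [11] to $1320-227i$ MeV [12]. Single pole descriptions also persist [13–15], and it has been argued that the narrow pole produces both peaks [16]. One single pole potential model was criticized for violating chiral symmetry [17]. All these studies continue a chosen functional form into the complex plane. They leave open whether an amplitude of another form could describe the same observations with one pole.

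Here we answer this question for the observations of Ref. [5], allowing an arbitrary left-hand cut and any channels above the $\bar KN$ threshold. The tool is the Poisson–Jensen formula, which underlies the classical product representations of the $S$ matrix [18]. The closest precedent is the work of Xiao, Zheng and collaborators [19], who inferred the $\sigma$ and $\kappa$ poles from a missing phase after estimating the left-hand cut in chiral perturbation theory. What we add is an optimal criterion for the Λ(1405) that needs only a peak position, the narrow pole and bounds on two averages of $|S|$, together with the one pole amplitudes that saturate it. All numbers computed below are hand evaluations of the displayed formulas.

Let $f$ be the isoscalar $S$-wave $\pi\Sigma$ amplitude, $k$ the center of mass momentum, and

$$
S=1+2ikf,\qquad W=\sqrt{M^2+k^2}+\omega,\qquad \omega=\sqrt{m^2+k^2},
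$$

with $M=1193$ MeV and $m=138$ MeV. The $\bar KN$ threshold, $W=1435$ MeV, is at $k_K=181.8$ MeV. On the second sheet $f^{II}=f/S$, so the poles we wish to count are the zeros of $S$ with ${\rm Im}\,k>0$. A resonance gives a pair of zeros, $k_j$ and $-k_j^*$, which we count as one pole.

The nearest left-hand singularity is the end of the $u$-channel Λ exchange cut, $W^2=2M^2+2m^2-M_\Lambda^2$, at $k=103i$ MeV. The Σ exchange and two-pion exchange cuts lie further up the imaginary axis. We therefore work in the slit half disc

$$
D=\{|k|<Q,\ {\rm Im}\,k>0\}\setminus[i\kappa,iQ),\qquad \kappa=100\ {\rm MeV},\quad Q=380\ {\rm MeV}.
$$

On the real axis it reaches $W=1656$ MeV, just below the Λ(1670). We assume the following.

(i) $S$ is analytic in $D$, so there is no $\pi\Sigma$ bound state in $D$, and $S(-k^*)=S(k)^*$.

(ii) $S$ is continuous and nonzero on the boundary, except at finitely many points outside the elastic interval. Near those points $|S|$ and $1/|S|$ grow at most like an inverse power of the distance.

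(iii) $S=e^{2i\delta}$ for $0\le k\le k_K$, with $\delta$ real and continuous and $\delta(0)=0$.

The last condition neglects isospin breaking and the $\pi\pi\Lambda$ channel below 1435 MeV.

The map $j=Q/k+k/Q$ sends $D$ to the lower half plane slit from $0$ to $-ic$, where $c=Q/\kappa-\kappa/Q$. The variable $\zeta=(\kappa/Q)\sqrt{j^2+c^2}$ opens this slit. Explicitly,

$$
\zeta^2=\Big(1+\frac{\kappa^2}{k^2}\Big)\Big(1+\frac{\kappa^2k^2}{Q^4}\Big),\qquad \zeta\simeq\frac{\kappa}{k}\quad(k\to0). \tag{1}
$$

Thus $\zeta$ maps $D$ conformally onto the lower half plane, and $k\to-k^*$ becomes $\zeta\to-\zeta^*$. With $\lambda=\kappa^2/Q^2$ and $\zeta_K=\zeta(k_K)=1.1503$, the positive $\zeta$ axis consists of four pieces:

- the left-hand slit, $(0,1-\lambda)$;
- the arc $|k|=Q$, $(1-\lambda,1+\lambda)$;
- the inelastic physical region, $(1+\lambda,\zeta_K)$;
- the elastic region, $(\zeta_K,\infty)$.

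By (ii), $S$ has finitely many zeros $\zeta_j=x_j-iy_j$, with $y_j>0$. Divide $S$ by $\prod_j(\zeta-\zeta_j)/(\zeta-\zeta_j^*)$, which has modulus one on the real axis. The quotient has no zeros, and hence has a logarithm $L$ with $L(\infty)=0$. Compare $L$ with

$$
L_0(\zeta)=\frac{1}{i\pi}\int_{-\zeta_K}^{\zeta_K}\frac{\ln|S(x)|}{\zeta-x}\,dx ,
$$

whose real part is the Poisson integral of $\ln|S|$.

The harmonic function ${\rm Re}(L-L_0)$ vanishes at infinity and on the real axis, apart from the exceptional points of (ii), where it grows at most logarithmically. Continue it to the upper half plane by odd reflection. An isolated singularity with this growth is a multiple of $\ln|\zeta-x|$, which is even under the reflection, so the singularities are removable. The maximum principle gives ${\rm Re}(L-L_0)=0$. Since both functions vanish at infinity, $L=L_0$.

In the elastic region, using that $|S(x)|$ is even, we obtain

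$$
\delta=\sum_j\theta_j-\frac1\pi\int_0^{\zeta_K}\frac{\zeta\,\ln|S(x)|}{\zeta^2-x^2}\,dx,\qquad
\theta_j=\arg(\zeta-x_j+iy_j)\in(0,\pi). \tag{2}
$$

Every $\theta_j$ is positive. It also increases with $k$, because $\zeta$ decreases.

We write a dot for $k\,d/dk$. Let $g$ and $\tilde g$ be the geometric means

$$
\exp\left[\int_0^{\zeta_K}w\ln|S|\,dx\Big/\int_0^{\zeta_K}w\,dx\right]
$$

with the positive weights $w=\zeta/(\zeta^2-x^2)$ and $w=\zeta(\zeta^2+x^2)/(\zeta^2-x^2)^2$, respectively. Equation (2) and its derivative become the exact sum rules

$$
\delta=\sum_j\theta_j-h\ln g,\qquad \dot\delta=\sum_j\dot\theta_j-\dot h\ln\tilde g, \tag{3}
$$

where

$$
h=\frac1{2\pi}\ln\frac{\zeta+\zeta_K}{\zeta-\zeta_K},\qquad
\dot h=\frac{\sigma\,\zeta\zeta_K}{\pi(\zeta^2-\zeta_K^2)},\qquad
\sigma=-\frac{\dot\zeta}{\zeta}=\frac{\kappa^2/k^2-\kappa^2k^2/Q^4}{\zeta^2}. \tag{4}
$$

All the dynamics outside $D$ enters through the two numbers $g$ and $\tilde g$.

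The narrow pole $z_1$ gives the zeros $\pm x_1-iy_1$. With $\rho_1=x_1^2+y_1^2$, their joint contribution is

$$
\delta_1=\arg(\zeta^2-\rho_1+2iy_1\zeta),\qquad
\dot\delta_1=\frac{2\sigma y_1\zeta\,(\zeta^2+\rho_1)}{(\zeta^2-\rho_1)^2+4y_1^2\zeta^2}. \tag{5}
$$

We now turn to the line shape. A reaction driven by the elastic amplitude has the spectrum

$$
I=P\,k|f|^2=P\,\frac{\sin^2\delta}{k},\qquad n\equiv1-\frac{\dot P}{P}, \tag{6}
$$

where the smooth factor $P>0$ contains the production vertex and the remaining phase space. A constant $P$ gives $n=1$. Including the $K^0$ momentum in the experiment of Ref. [7], at $\sqrt s=2020$ MeV, gives $n=1.45$ at the peak. We need only bounds on $n$.

Suppose that $I$ has a maximum, with $I>0$, at an energy $W_*$ inside the elastic region, and that at this energy

$$
0\le n\le n_0,\qquad \tilde g\le\tilde g_0<e^{\dot\delta_1/\dot h},\qquad g\le e^{\pi/2h}. \tag{7}
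$$

The other poles can only increase $\dot\delta$, so Eq. (3) gives $\dot\delta\ge\dot\delta_1-\dot h\ln\tilde g_0>0$. The condition $\dot I=0$ reads $\cot\delta=n/2\dot\delta$. Therefore $\delta$ lies, modulo $\pi$, in the interval $[\delta_*,\pi/2]$, where

$$
\delta_*=\arctan\frac{2(\dot\delta_1-\dot h\ln\tilde g_0)}{n_0}. \tag{8}
$$

Equations (3) and (7) also give $\delta\ge\delta_1-h\ln g>-\pi/2$, which excludes the negative branches. Hence $\delta\ge\delta_*$. Inserting this in Eq. (3) proves our main result.

*Every amplitude that satisfies (i)–(iii), has the pole $z_1$, and gives a peak at $W_*$ under the conditions (7), obeys*

$$
\sum_{\rm other\ zeros}\theta_j(W_*)\ \ge\ h\ln\frac{g}{g_c},\qquad
g_c=\exp\Big(-\frac{\delta_*-\delta_1}{h}\Big). \tag{9}
$$

*In particular, it has a second pole in $D$ if $g>g_c$.*

At $W_*=1395$ MeV one has

$$
k=136.6\ {\rm MeV},\quad \zeta=1.2447,\quad \sigma=0.3399,\quad h=0.5146\ (29.5^\circ),\quad \dot h=0.685 .
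$$

The last condition in Eq. (7) then asks only for $g\le21$. We take $\tilde g_0=3/2$. Table I gives $g_c$ for a range of determinations of the narrow pole, including the single pole analysis of Ref. [14].

**Table I.** The critical mean $g_c$ for $\tilde g_0=3/2$. All entries refer to $W_*=1395$ MeV, except the last column, which has $W_*=1400$ MeV and $n_0=3/2$.

| $z_1$ (MeV) | $\rho_1$ | $y_1$ | $\delta_1$ | $\dot\delta_1$ | $g_c$, $n_0=1$ | $g_c$, $n_0=3/2$ | $g_c$, $n_0=2$ | $g_c$, 1400 MeV |
|---|---|---|---|---|---|---|---|---|
| $1426-16i$ [4] | 1.346 | 0.0272 | 18.4° | 1.45 | 0.19 | 0.27 | 0.35 | 0.25 |
| $1425-13i$ [9] | 1.354 | 0.0228 | 16.2° | 1.35 | 0.19 | 0.27 | 0.35 | 0.24 |
| $1420-18i$ [11] | 1.367 | 0.0346 | 25.3° | 2.10 | 0.19 | 0.24 | 0.30 | 0.26 |
| $1423-20i$ [11] | 1.352 | 0.0357 | 24.2° | 1.87 | 0.19 | 0.25 | 0.32 | 0.26 |
| $1432-25i$ [11] | 1.313 | 0.0363 | 21.0° | 1.38 | 0.22 | 0.31 | 0.40 | 0.30 |
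| $1415-18.5i$ [12] | 1.389 | 0.0396 | 31.5° | 2.77 | 0.20 | 0.24 | 0.29 | 0.29 |
| $1417.7-26.1i$ [14] | 1.360 | 0.0506 | 33.7° | 2.41 | 0.23 | 0.29 | 0.35 | 0.33 |
| $1405-25i$ (nominal) | 1.421 | 0.0651 | 51.6° | 3.83 | 0.36 | 0.41 | 0.46 | 0.56 |

For $n_0=3/2$, which covers the kinematics of Ref. [7], $g\ge1/3$ forces a second pole for each of the seven determinations. The last row shows why both reactions matter. With the pole at the nominal 1405 MeV, instead of near the 1420 MeV indicated by $K^-p\to\pi^0\pi^0\Sigma^0$, this condition would not suffice.

The conclusion holds over a continuous region of pole positions. Equation (5) can be written as $\dot\delta_1=\tau\sin2\delta_1$, with $\tau=\sigma(\zeta^2+\rho_1)/[2(\zeta^2-\rho_1)]$. For $n_0=3/2$ and $\delta_1<57^\circ$, the inequality $g_c<1/3$ becomes

$$
\tau\sin2\delta_1>0.278+\tfrac34\tan(\delta_1+32.4^\circ).
$$

The left side is concave in $\delta_1$ and the right side is convex. For $\tau=2.4$ the inequality reads $1.05>1.04$ at $13^\circ$ and $2.31>2.27$ at $37^\circ$. It therefore holds for every pole with $\tau\ge2.4$ and $13^\circ\le\delta_1\le37^\circ$.

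Equation (9) also restricts where the second pole can be. For $n_0=3/2$ and $g\ge0.8$, the additional poles must supply at least $28^\circ$ at 1395 MeV. An incidental zero close to the slit or the arc has small $y_j$ and cannot do this. By Eq. (5), the poles $1390-66i$ MeV [4] and $1373-82i$ MeV [11] supply $50^\circ$ and $47^\circ$. The pole $1320-227i$ MeV [12] supplies only $10^\circ$.

We next ask how restrictive the conditions on $g$ and $\tilde g$ are. The considerations that follow, through the discussion of Eq. (10), are estimates and are not part of the proof. At 1395 MeV the slit, the arc and the inelastic region carry 60%, 20% and 20% of the weight in $g$.

In the inelastic region, two-channel unitarity makes $|S|$ equal to the $\bar KN$ elasticity. The $S_{01}$ amplitudes of Ref. [20] give values from 0.37 to 0.66 between 1480 and 1660 MeV, omitting the 1520 MeV bin that its authors consider unreliable. Closer to threshold, the scattering length approximation with $a_{\bar KN}=-1.39+0.85i$ fm [21] gives at least 0.56.

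On the slit, $S=(1-X)/(1+X)$, with $X=|k|K$ and $K$ the continuation of $\tan\delta/k$. At leading chiral order $K=\omega/2\pi f_\pi^2=0.355\,\omega/m^2$. Allow this any complex correction of up to 50%.

- For $|k|\le m$ one has $|X|\le0.27$, and so $|S|\ge0.57$.
- For $|k|>m$ the energy $\omega$ is imaginary. Then $|\arg X|\ge60^\circ$, and $|S|\ge\tan30^\circ>0.57$ whatever the size of $X$.

The short baryon exchange cuts violate this estimate locally, but only the average enters.

With means of at least 0.57 on the slit and 0.37 in the inelastic region, $g\ge1/3$ requires only a mean of 0.06 on the arc. A single pole would need a mean below 0.041 there, so that the second-sheet element $1/S$ would exceed 24 on average along the arc. In $\tilde g$ the inelastic region, where $|S|\le1$, has 48% of the weight. Hence $\tilde g\le3/2$ allows a mean of 2.1 on the rest of the boundary.

The threshold limit of Eq. (3) provides a further check. It relates the $\pi\Sigma$ scattering length $a$ to the poles:

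$$
\kappa a=\sum_jy_j-\frac{\zeta_K}{\pi}\ln g(0), \tag{10}
$$

where $g(0)$ is the mean with uniform weight in $x$. The two energy dependent chiral models of Ref. [22] without a bound state have

- $a=0.934$ fm, with poles at $1422-16i$ and $1375-72i$ MeV;
- $a=1.44$ fm, with poles at $1422-22i$ and $1349-54i$ MeV.

Equation (10) gives $g(0)=0.83$ and $0.84$ for them, and roughly 0.5 for the energy independent model of the same paper. It also accounts for the correlation between $a$ and the lower pole observed there. Conversely, a single pole at any of the seven positions above, with $g(0)\ge1/3$, implies $a<1.0$ fm. This test involves no production mechanism.

We now prove that $g_c$ cannot be lowered. Let $k_1$ be the zero belonging to $z_1$ with ${\rm Re}\,k_1>0$. Put $q=\sqrt{k^2-k_K^2}$, with ${\rm Im}\,q>0$ in $D$, which vanishes at threshold like the $\bar KN$ momentum. Define

$$
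\gamma=\frac{{\rm Re}\,q(k_1)}{{\rm Re}\,k_1},\qquad
b=\gamma\,{\rm Im}\,k_1-{\rm Im}\,q(k_1),\qquad
d=b-i\gamma k-iq .
$$

For any real polynomial $p$, set $\chi=k\,p(\omega)$ and consider the Flatté matrix [23] with a background phase,

$$
\mathsf S=\frac1d\begin{pmatrix}(b+i\gamma k-iq)\,e^{2i\chi}&2i\sqrt{\gamma kq}\;e^{i\chi}\\[2pt] 2i\sqrt{\gamma kq}\;e^{i\chi}&b-i\gamma k+iq\end{pmatrix}. \tag{11}
$$

It is symmetric, it is unitary above the $\bar KN$ threshold, and $S=\mathsf S_{11}$ has modulus one in the elastic region.

Since $q^2$ and $k^2$ have equal imaginary parts and ${\rm Re}\,q^2<{\rm Re}\,k^2$, we have $0<\gamma<1$. Any zero of $S$ solves

$$
(1-\gamma^2)k^2+2ib\gamma k+b^2-k_K^2=0 .
$$

By construction $k_1$ and $-k_1^*$ are zeros, so there are no others. Their product is negative, which gives $|b|<k_K$.

The denominator does not vanish. Indeed, ${\rm Im}\,d=0$ forces ${\rm Re}\,k=0$, because ${\rm Re}\,q$ and ${\rm Re}\,k$ never have opposite signs. On the imaginary axis $d\ge b+k_K>0$. Thus Eq. (11) satisfies (i)–(iii) and has exactly one second-sheet pole, for every $p$.

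Choose $p$ so that at $W_*$ one has $\delta=\delta_*$ and $\dot\delta=\dot\delta_1-\dot h\ln\tilde g_0$, with a sufficiently negative second derivative of $\delta$. For $n=n_0$ the spectrum then has a maximum at $W_*$, and Eq. (3) gives $\tilde g=\tilde g_0$ and $g=g_c$. The bound (9) is therefore attained.

By the Weierstrass theorem, Eq. (11) can moreover approximate any continuous elastic phase shift uniformly. No measurement of this phase at finite precision can replace a condition on the boundary.

A simple member of this family already reproduces the observations of Ref. [5]. Take $z_1=1423-20i$ MeV, so that $\gamma=0.265$ and $b=-76.6$ MeV. Independently of $p$, the $\bar KN\to\pi\Sigma$ line shape peaks at 1418 MeV, with half maxima at 1396 and 1432 MeV. At threshold $q$ is 0.769 times the $\bar KN$ momentum, so

$$
a_{\bar KN}=\frac{0.769}{b-i\gamma k_K}=(-1.42+0.89i)\ {\rm fm},
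$$

close to the value of Ref. [21]. The elastic phase is $\delta=\arg(b+|q|+i\gamma k)+\chi$. For $p=0.52\,\omega/m^2$ and constant $P$, the elastic line shape peaks at 1395 MeV, with half maxima at 1353 and 1415 MeV. The two widths, 36 and 62 MeV, are to be compared with 38 and about 60 MeV in Ref. [5].

The $\pi\Sigma$ low energy theorem can be imposed as well. At $\omega=0$ the factor multiplying $e^{2i\chi}$ in $S$ equals 0.612, and it is even in $\omega$. The choice

$$
m\,p(\omega)=-0.246+0.355\,\frac{\omega}{m}+0.25\,\frac{\omega^2}{m^2} \tag{12}
$$

therefore gives $f=\omega/2\pi f_\pi^2+O(\omega^2)$, that is, the Adler zero and the Weinberg–Tomozawa slope. The elastic peak stays at 1395 MeV, with half maxima at 1359 and 1414 MeV.

We do not claim that these examples fit the full $K^-p$ data base. They show that the two line shapes do not imply two poles, even together with unitarity, analyticity and this low energy theorem. Both have $g=0.14$, below $g_c$ as Eq. (9) demands.

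Finally we consider lattice QCD, where the phase shift is obtained without a production process. For the ensemble of Ref. [10] the masses are [11]

$$
(m,\,M,\,m_K,\,M_N,\,M_\Lambda)=(203.6,\ 1193,\ 486.4,\ 979,\ 1132)\ {\rm MeV}.
$$

The $\pi\pi\Lambda$ channel is now closed below the $\bar KN$ threshold. The left-hand cut starts at $k=175i$ MeV, so we take $\kappa=170$ MeV and keep $Q$. At $W=1420$ MeV one finds $\zeta=2.112$, $\zeta_K=1.468$ and $h=15.6^\circ$.

The narrow pole $1455-11.5i$ MeV [10] contributes $\delta_1=9.6^\circ$. This rises to $20.3^\circ$ if its width is tripled, as a recent reanalysis suggests [24]. By Eq. (3), every one pole amplitude with $g\ge1/3$ then obeys, respectively,

$$
\delta(1420\ {\rm MeV})\le27^\circ\quad{\rm or}\quad38^\circ . \tag{13}
$$

No condition on $\tilde g$ or $n$ is needed here.

The best fit of Ref. [10] is

$$
\frac{W}{m}\tilde K=\begin{pmatrix}4.1&10.3-29\Delta\\ 10.3-29\Delta&-10.5\end{pmatrix},\qquad \Delta=\frac{W^2}{(M+m)^2}-1 .
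$$

We use it only to interpolate on the real axis. At 1420 MeV the $\pi\Sigma$ and $\bar KN$ momenta are $0.452\,m$ and $0.834\,im$, so

$$
\tan\delta=0.452\left[\tilde K_{11}-\frac{0.834\,\tilde K_{12}^2}{1+0.834\,\tilde K_{22}}\right]=2.9,\qquad \delta=71^\circ .
$$

With the narrow pole of Ref. [10] alone, this phase would require $g\simeq0.02$. These are central values, and we have not propagated the lattice covariances. Equation (13) shows that the second pole survives any change of parametrization that keeps $g\ge1/3$, one of these narrow pole positions, and this phase above $38^\circ$.

In summary, we have removed the model of the amplitude from the line shape argument for two Λ(1405) poles. Under the conditions (7), a narrow pole near 1420 MeV and an elastic peak at 1395 MeV force a second pole whenever the boundary mean $g$ exceeds about 0.3, and this threshold is optimal. The result is conditional in two respects. At the physical masses it inherits from Refs. [5,8] the dominance of the elastic amplitude in $\pi^-p\to K^0\pi\Sigma$, now reduced to a bound on one slope. A strong interference with another mechanism could violate that bound. The bounds on $g$ and $\tilde g$ are supported by the estimates above, but we have not derived them from QCD. The one pole amplitudes (11) show that a lower bound of this kind is precisely what the original argument needed.

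---

[1] R. H. Dalitz and S. F. Tuan, Phys. Rev. Lett. **2**, 425 (1959).

[2] N. Kaiser, P. B. Siegel and W. Weise, Nucl. Phys. A **594**, 325 (1995); E. Oset and A. Ramos, Nucl. Phys. A **635**, 99 (1998).

[3] J. A. Oller and U.-G. Meißner, Phys. Lett. B **500**, 263 (2001).

[4] D. Jido, J. A. Oller, E. Oset, A. Ramos and U.-G. Meißner, Nucl. Phys. A **725**, 181 (2003).

[5] V. K. Magas, E. Oset and A. Ramos, Phys. Rev. Lett. **95**, 052301 (2005), hep-ph/0503043.

[6] S. Prakhov et al., Phys. Rev. C **70**, 034605 (2004).

[7] D. W. Thomas et al., Nucl. Phys. B **56**, 15 (1973).

[8] T. Hyodo, A. Hosaka, E. Oset, A. Ramos and M. J. Vicente Vacas, Phys. Rev. C **68**, 065203 (2003).

[9] J.-X. Lu, L.-S. Geng, M. Döring and M. Mai, Phys. Rev. Lett. **130**, 071902 (2023).

[10] J. Bulava et al. (BaSc Collaboration), arXiv:2307.10413; Phys. Rev. D **109**, 014511 (2024).

[11] F. Pittler et al., arXiv:2507.14283.

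[12] *Extension of the Jülich-Bonn dynamical coupled-channel approach to strangeness $S=-1$ reactions with a focus on the hyperon spectrum*, arXiv:2612.12211.

[13] A. V. Anisovich et al., Eur. Phys. J. A **56**, 139 (2020).

[14] S. Aikawa et al. (J-PARC E31 Collaboration), Phys. Lett. B **837**, 137637 (2023).

[15] *Coupled-channel $\bar KN$ interaction in a constituent quark model*, arXiv:2612.07344.

[16] K. S. Myint, Y. Akaishi, M. Hassanvand and T. Yamazaki, Prog. Theor. Exp. Phys. **2018**, 073D01 (2018).

[17] J. Révai, Few-Body Syst. **59**, 49 (2018); P. C. Bruns and A. Cieplý, arXiv:1911.09593.

[18] N. Hu, Phys. Rev. **74**, 131 (1948); N. G. van Kampen, Phys. Rev. **91**, 1267 (1953); J. S. Ball and W. R. Frazer, Phys. Rev. Lett. **7**, 204 (1961).

[19] Z. Xiao and H. Q. Zheng, Nucl. Phys. A **695**, 273 (2001); H. Q. Zheng et al., hep-ph/0310293.

[20] H. Zhang, J. Tulpan, M. Shrestha and D. M. Manley, arXiv:1305.3598, Table IV.

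[21] Y. Ikeda, T. Hyodo and W. Weise, Nucl. Phys. A **881**, 98 (2012); Y. Kamiya and T. Hyodo, Phys. Rev. C **93**, 035203 (2016), where the opposite sign convention is used.

[22] Y. Ikeda, T. Hyodo, D. Jido, H. Kamano, T. Sato and K. Yazaki, arXiv:1101.5190, Table I.

[23] S. M. Flatté, Phys. Lett. B **63**, 224 (1976).

[24] A. Kim and S. Kim, arXiv:2612.47609.
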